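\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Trend to equilibrium for arbitrary noise and inertia]{Trend to equilibrium for the inertial Kuramoto-Sakaguchi equation with arbitrary noise and inertia}
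\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filbet and Kang proved that all solutions of the inertial Kuramoto-Sakaguchi equation relax to the phase-homogeneous state when the noise dominates the coupling. We remove the assumption on the noise. If the natural frequencies have a bounded density $g$ and the coupling satisfies $\kappa\|g\|_{L^\infty}\le c_0$, where $c_0$ is universal, then the order parameter tends to zero for every mass $m>0$, every noise intensity $\sigma\ge0$ and all initial data with a finite first moment. When $\sigma>0$, the distribution converges exponentially, at a rate of optimal order. The condition on $\kappa$ is optimal up to the value of $c_0$, and a more general form of it covers arbitrary frequency laws and the regime of Filbet and Kang. For small mass and densities vanishing at infinity, we reach the sharp constant $2/\pi$, uniformly in the noise. The proofs rest on a Plancherel-type inequality for the forced damped pendulum.
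\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Whether a large population of oscillators synchronizes depends on a competition. The coupling aligns the phases, while noise and the diversity of the natural frequencies scatter them. This picture goes back to Winfree \cite{Wi} and Kuramoto \cite{Ku}; see \cite{Rev} for a survey. With inertia and noise, the phases $\theta^i\in\T=\R/2\pi\Z$ and the frequencies $\omega^i\in\R$ of $N$ oscillators obey
\[
\mathrm d\theta^i_t=\omega^i_t\dd t,\qquad
m\dd\omega^i_t=\Big(\nu^i-\omega^i_t+\frac\kappa N\sum_{k=1}^N\sin(\theta^k_t-\theta^i_t)\Big)\dd t+\sqrt{2\sigma}\dd B^i_t .
\]
Here $\nu^i$ is the natural frequency, $m>0$ the mass, $\kappa>0$ the coupling strength and $\sigma\ge0$ the noise intensity. As $N\to\infty$, one obtains for the distribution $f(t)$ of $(\theta,\omega,\nu)$ the inertial Kuramoto-Sakaguchi equation
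\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_tf+\omega\,\partial_\theta f+\frac1m\,\partial_\omega\Big(\big(\nu-\omega+\kappa\Im(r(t)e^{-i\theta})\big)f\Big)=\frac{\sigma}{m^2}\,\partial_\omega^2f,\\
&r(t)=\int_{\T\times\R^2} e^{i\theta}\dd f(t),\qquad f(0)=f_{\rm in}.
\end{aligned}\right.
\end{equation}
The function $r$ is the order parameter. The $\nu$-marginal $g$ of $f$ does not depend on time.

We allow $f_{\rm in}$ to be any probability measure. The solution of \eqref{KS} is understood as the law of $(\theta_t,\omega_t,\nu)$, where
\begin{equation}\label{SDE}
\mathrm d\theta_t=\omega_t\dd t,\qquad m\dd\omega_t=\big(\nu-\omega_t+\Im(h(t)e^{-i\theta_t})\big)\dd t+\sqrt{2\sigma}\dd B_t,
\end{equation}
$h(t)=\kappa\,\E e^{i\theta_t}$, and $(\theta_0,\omega_0,\nu)$ has law $f_{\rm in}$ and is independent of $B$. The interaction is bounded and Lipschitz, so this problem has a unique solution \cite{Sz}.

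\subsection{Long time asymptotics}

For $\sigma>0$, the phase-homogeneous stationary state is
\[
f_\infty=\frac1{2\pi}\,\cM(\omega,\nu)\dd\theta\dd\omega\, g(\mathrm d\nu),\qquad
\cM(\omega,\nu)=\sqrt{\frac{m}{2\pi\sigma}}\;e^{-m(\omega-\nu)^2/2\sigma}.
\]
Choi, Ha, Xiao and Zhang \cite{CHXZ} proved its asymptotic stability in weighted Sobolev spaces for large noise. Filbet and Kang \cite[Theorem 1.1]{FK} then used hypocoercivity to treat all data in $L^2_\gamma=L^2(\gamma\dd\theta\dd\omega\dd\nu)$. Their weight is $\gamma=\bar\gamma(\nu)/\cM$, where $\int\bar\gamma^{-1}\dd\nu=1$ and $\|g\|_{L^2_{\bar\gamma}}^2=\int g^2\bar\gamma\dd\nu<\infty$. They obtain exponential convergence in $L^2_\gamma$ under a condition which, in the variables of \eqref{KS}, reads
\begin{equation}\label{FKcond}
\kappa\le\min\Big(\frac{\sigma^2}{C_\infty^2},\ \frac{\sigma}{C_\infty},\ \frac{\sigma}{C_\infty m},\ \sqrt{\frac{m\sigma}{C_\infty}}\Big),
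\end{equation}
with $C_\infty$ large and depending on $\|g\|_{L^2_{\bar\gamma}}$. This range shrinks to nothing when $\sigma\to0$, and also when $m\to0$ or $m\to\infty$.

In both works, only the noise acts against the coupling. Without inertia and noise, the spread of the frequencies is known to suffice. Dietert \cite{Di} proved that $r\in L^2(\R^+)$ for large data when $\kappa\int_0^\infty|\hat g|<2$; see also \cite{BCM,FGG}. His argument uses the fact that the positive Fourier modes in $\theta$ form a closed system, which fails for $m>0$. With inertia, the linear stability of incoherence and the bifurcation from it are studied in \cite{ABS,CM,KoS}, and hysteresis is observed \cite{TLO,GCR}, so the linearized equation does not determine the global behavior. For identical oscillators a free energy is available, and it gives finer information; see \cite{GPSV} and the references there. We do not know of an earlier global result for $m>0$ in which the admissible coupling stays away from zero as $\sigma\to0$.

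To state such a result, we set
\[
\lambda=\min\Big(\sigma,\frac1m\Big),\qquad \ell=\frac{\sigma}{(1+m\sigma)^{1/4}},\qquad
\Gamma=\inf_{g=g_1+g_2}\Big(\|g_1\|_{L^\infty}+\frac{g_2(\R)}{\ell}\Big).
\]
The infimum is over nonnegative measures $g_1,g_2$ such that $g_1$ has a bounded density. For $\sigma=0$ we put $\Gamma=\|g\|_{L^\infty}$. In all cases $\Gamma\le\min(\|g\|_{L^\infty},1/\ell)$. We also write
\[
M_1=\int|\omega-\nu|\dd f_{\rm in},
\]
which is finite if $f_{\rm in}\in L^2_\gamma$.

\begin{theorem}\label{th:1}
There is a universal constant $c_0>0$ with the following property. Let $m>0$, $\sigma\ge0$, $M_1<\infty$ and
\begin{equation}\label{cond}
\kappa\,\Gamma\le c_0 .
\end{equation}
\begin{enumerate}
\item[(i)] We have $r\in L^2(\R^+)$ and $r(t)\to0$ as $t\to\infty$. If $\kappa\|g\|_{L^\infty}\le c_0$, then, with a universal constant $C$,
\[
\kappa\int_0^\infty|r(t)|^2\dd t\le C\,(1+mM_1).
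\]
\item[(ii)] If $\sigma>0$, then $\|f(t)-f_\infty\|_{TV}\le Ce^{-\lambda t/3}$, where $C$ depends only on $m,\sigma,\kappa,M_1$.
\item[(iii)] If $\sigma>0$ and $f_{\rm in}\in L^2_\gamma$, then
\[
\|f(t)-f_\infty\|_{L^2_\gamma}\le C\,\|f_{\rm in}-f_\infty\|_{L^2_\gamma}\,e^{-\lambda t/3},\qquad t\ge0,
\]
where $C$ depends only on $m,\sigma,\kappa,M_1$ and $\|g\|_{L^2_{\bar\gamma}}$.
\end{enumerate}
\end{theorem}

In particular, $\kappa\|g\|_{L^\infty}\le c_0$ is sufficient \emph{whatever the mass and the noise}.

\begin{remark}
Condition \eqref{cond} also holds for every $g$, atomic or not, when $\kappa\le c_0\ell$. The second bound in \eqref{FKcond} and the geometric mean of the last two give $\kappa\le 2C_\infty^{-3/4}\ell$ for $C_\infty\ge1$. Thus \eqref{cond} contains \eqref{FKcond} once $C_\infty$ exceeds a universal constant. On the other hand, the prefactor in (iii) is not explicit and depends on $M_1$, whereas it equals $3$ in \cite{FK}.
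\end{remark}

\begin{remark}\label{rem:opt}
Let $\sigma=0$, let $g$ be uniform on $[-L,L]$ and let $\kappa=4L/\pi$, so that $\kappa\|g\|_{L^\infty}=2/\pi$. For every $m$, the state $\omega=0$, $\theta=\arcsin(\nu/L)$ is stationary, with $r=\pi/4$. Hence $c_0<2/\pi$, and \eqref{cond} cannot be improved by more than a constant factor at any mass. The rate is also of the right order. Indeed, data that are $\pi$-periodic in $\theta$ keep $r\equiv0$, and in general they relax no faster than at the rate $\min(4\sigma,1/m)$.
\end{remark}

\subsection{Sharp threshold for small inertia}

Remark \ref{rem:opt} suggests that the best possible condition is $\kappa\|g\|_{L^\infty}<2/\pi$. For even unimodal $g$, this is Kuramoto's threshold $\kappa<2/(\pi g(0))$ for the model without inertia and noise \cite{Ku}. Our second result reaches it when the mass is small.

\begin{theorem}\label{th:2}
Let $g$ be a bounded density that tends to $0$ at infinity, and suppose that
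\[
\kappa\,\|g\|_{L^\infty}<\frac2\pi .
\]
There is $m_0>0$, depending only on $\kappa$ and $g$, such that the following holds for all $m\le m_0$, all $\sigma\ge0$ and all data with $M_1<\infty$. The order parameter tends to $0$, and its norm in $L^2(\R^+)$ is bounded independently of $\sigma$. If $\sigma>0$, then $f(t)\to f_\infty$ exponentially fast in total variation, and also in $L^2_\gamma$ when $f_{\rm in}\in L^2_\gamma$.
\end{theorem}

By Remark \ref{rem:opt}, the statement is false for $\kappa\|g\|_{L^\infty}=2/\pi$. We have not been able to reach the constant $2/\pi$ for all $m$.

Theorem \ref{th:1} is proved in Section \ref{sec:2} and Theorem \ref{th:2} in Section \ref{sec:3}. Section \ref{sec:4} lists the questions left open.

\section{Long time behavior for small coupling strength}\label{sec:2}

\subsection{Outline of the proof of Theorem \ref{th:1}}

For an arbitrary complex field $h$, we write
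\[
V+iF=h(t)e^{-i\theta},\qquad \eta=\omega-\nu .
\]
For the self-consistent field $h=\kappa r$,
\begin{equation}\label{self}
\kappa\int_0^T|r|^2\dd t=\E\int_0^TV(t,\theta_t)\dd t .
\end{equation}
We bound the right-hand side by $C\Gamma\|h\|_{L^2(0,T)}^2$ plus a constant. Since $\|h\|^2_{L^2}=\kappa^2\|r\|_{L^2}^2$, this gives $r\in L^2(\R^+)$ when $\kappa\Gamma$ is small.

The main estimate concerns the deterministic pendulum
\begin{equation}\label{pend}
m\ddot\theta+\dot\theta=\nu+\Im(h(t)e^{-i\theta}),\qquad 0\le t\le T.
\end{equation}
For a large universal constant $C_0$, define
\[
W_h(\nu)=\sup\Big(\int_0^TV(t,\theta(t))\dd t-C_0\big(1+m|\dot\theta(0)-\nu|\big)\Big)_+ ,
\]
where the supremum is over all solutions of \eqref{pend}. This function is lower semicontinuous in $(h,\nu)\in L^2(0,T)\times\R$, hence measurable.

\begin{proposition}\label{prop:path}
There is a universal constant $C$ such that, for all $m>0$, $T>0$ and $h\in L^2(0,T)$,
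\[
\int_\R W_h(\nu)\dd\nu\le C\,\|h\|_{L^2(0,T)}^2 .
\]
\end{proposition}

The noise can be absorbed into the phase of $h$, which does not change $\|h\|_{L^2}$. Proposition \ref{prop:path} will therefore handle $g_1$ for every $\sigma$. For $g_2$ we use the next estimate.

\begin{proposition}\label{prop:noise}
Let $\sigma>0$ and let $h$ be continuous with $|h|\le\kappa$. For every $\nu$ and every initial point, the solution of \eqref{SDE} satisfies
\[
\E\int_0^TV(t,\theta_t)\dd t\le\frac C\ell\,\|h\|_{L^2(0,T)}^2+C_1,
\]
where $C$ is universal and $C_1$ depends only on $m,\sigma,\kappa$.
\end{proposition}

For $m=0$, the flow of \eqref{pend} consists of M\"obius maps \cite{MMS}, and the model for Proposition \ref{prop:path} is the nonlinear Plancherel identity of scattering theory \cite{TT}. Inertia destroys this structure. We cut the $(t,\nu)$ plane into cells of size $m\times m^{-1}$. Where the part of $h$ that resonates with the cell is weak, the pendulum follows a circle flow which is M\"obius up to a quadratic error, and we control this flow by an interaction functional in the spirit of Bony \cite{Bo}. The remaining cells are counted by means of Carleson's theorem and an area estimate. Once $r\in L^2$ is known, a Volterra equation gives the exponential rate.

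\subsection{Basic properties}

We use two symmetries of \eqref{SDE} and \eqref{pend}. Measuring time in units of $m$ replaces $(m,\sigma,\nu,h)$ by $(1,m\sigma,m\nu,mh)$ and leaves both propositions unchanged. The substitution $\theta\to\theta-nt$ replaces $(\nu,h)$ by $(\nu-n,he^{-int})$ and leaves $V$ and $\eta$ unchanged.

Let
\[
a(\tau)=1-e^{-\tau/m},\qquad \Sigma(\tau)=\sigma\int_0^\tau a(s)^2\dd s .
\]
Since $\int_0^\tau a^2\ge\tau-\frac32m$, we have
\begin{equation}\label{Sigma}
\Sigma(\tau)\ge\sigma\big(\tau-\tfrac32m\big),\qquad e^{-\Sigma(\tau)}\le e^{3/2}e^{-\lambda\tau}.
\end{equation}

\begin{lemma}\label{lem:duh}
Fix $t$, write $\tau=t-s$, and let $\varphi_s=\exp\big(i\theta_s+i\nu\tau+ima(\tau)\eta_s-\Sigma(\tau)\big)$. For $s_0\le t$, the solution of \eqref{SDE} satisfies
\[
\E e^{i\theta_t}=\E\varphi_{s_0}+\frac12\int_{s_0}^ta(\tau)e^{-\Sigma(\tau)}\,\E\Big[e^{i\nu\tau+ima(\tau)\eta_s}\big(h(s)-\bar h(s)e^{2i\theta_s}\big)\Big]\dd s .
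\]
\end{lemma}

\begin{proof}
The differential in $s$ of $\theta_s+\nu\tau+ma(\tau)\eta_s$ is $a(\tau)(F\dd s+\sqrt{2\sigma}\dd B_s)$. By It\^o's formula, $\frac{\mathrm d}{\mathrm ds}\E\varphi_s=a(\tau)\E[iF\varphi_s]$. It remains to write $2iF=he^{-i\theta}-\bar he^{i\theta}$.
\end{proof}

Let $\cS_t$ be the semigroup of \eqref{KS} with $\kappa=0$. The following bounds are classical; the exact $L^2$ norm is computed in \cite{GM}.

\begin{lemma}\label{lem:free}
Let $\sigma>0$ and let $f$ be a probability measure with $\nu$-marginal $g$. Then
\[
\|\cS_tf-f_\infty\|_{TV}\le C(m,\sigma)\Big(1+\int|\eta|\dd f\Big)e^{-\lambda t},\qquad
\|\cS_tf-f_\infty\|_{L^2_\gamma}\le e^{2-\lambda t}\|f-f_\infty\|_{L^2_\gamma}.
\]
\end{lemma}

\begin{proof}
For $h=0$, the process $\eta$ is an Ornstein-Uhlenbeck process with rate $1/m$, and $\theta_t-\theta_0=\nu t+\sqrt{2\sigma}B_t-m(\eta_t-\eta_0)$. Given $(\nu,\theta_0,\eta_0,\eta_t)$, the phase $\theta_t$ is therefore Gaussian with variance $2s_t$, where
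\[
s_t=\sigma\big(t-2m\tanh(t/2m)\big)\ge\lambda t-2 .
\]
Its conditional law on $\T$ is within $Ce^{-s_t}$ of the uniform law. The law of $\eta_t$ given $\eta_0$ is within $C(1+|\eta_0|)e^{-t/m}$ of its limit. This gives the first bound.

For the second, fix $\nu$ and consider the dual Markov semigroup on $L^2(\cM\dd\theta\dd\omega)$. On the Fourier mode $k\ne0$ in $\theta$, it is dominated by $e^{-k^2s_t}$ times the Ornstein-Uhlenbeck semigroup. On the mode $k=0$, it contracts functions of mean zero by the factor $e^{-t/m}$.
\end{proof}

\subsection{Toward the pathwise estimate: weak fields}\label{sec:weak}

In this subsection and the next, $m=1$, we consider \eqref{pend}, and all constants are universal. Define
\[
H(t)=\int_0^te^{s-t}h(s)\dd s,\qquad U(t,\theta)+iG(t,\theta)=H(t)e^{-i\theta},
\]
so that $U_\theta=G$ and $G_\theta=-U$. Along a solution of \eqref{pend}, the derivative of $He^{-i\theta}$ is $(h-H-i\dot\theta H)e^{-i\theta}$. With $\zeta=\eta-G$, this gives
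\begin{equation}\label{sys}
\dot\theta=\nu+G+\zeta,\qquad \dot\zeta=-\zeta+\dot\theta\,U,\qquad V=\frac{\mathrm dU}{\mathrm dt}+U-\dot\theta\,G .
\end{equation}
We fix an interval $J=[t_0,t_1]$ on which $|H|\le\delta$, where $\delta$ is a small universal constant, and we put
\[
\cE=\|H\|_{L^2(J)},\qquad \|H\|_\infty=\sup_J|H| .
\]
We first reduce the dynamics to the circle by means of an attracting invariant graph.

\begin{lemma}\label{lem:red}
There is a vector field
\[
X(t,x,\nu)=\nu+\nu\,U(t,x)+G(t,x)+R(t,x,\nu),
\]
continuous in $t\in J$ and smooth in $(x,\nu)\in\T\times[-1,1]$, with the following properties. First,
\begin{equation}\label{mu}
|R|+|R_x|+|R_\nu|\le\mu(t),\qquad \sup_J\mu\le C\|H\|_\infty^2,\qquad\int_J\mu\le C\cE^2 .
\end{equation}
Second, for each solution of \eqref{pend} with $|\nu|\le1$, there is a solution of $\dot x=X(t,x,\nu)$ such that
\[
\int_JV\dd t\le-\int_JX_x(t,x(t),\nu)\dd t+C\cE^2+C\big(1+|\eta(t_0)|\big).
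\]
\end{lemma}

\begin{proof}
Let $Z(t,\theta,\nu)$ solve
\[
Z_t+bZ_\theta=-Z+bU,\qquad b=\nu+G+Z,\qquad Z|_{t=t_0}=0 .
\]
The solution exists and is smooth in $(\theta,\nu)$ as long as $Z_\theta$ stays bounded. Along the characteristics $\dot\theta=b$,
\begin{align*}
\dot Z&=-(1-U)Z+(\nu+G)U,\\
\dot Z_\theta&=-(1-2U+Z_\theta)Z_\theta-U^2+bG,\\
\dot Z_\nu&=-(1-U+Z_\theta)Z_\nu+U-Z_\theta .
\end{align*}
As long as $|Z_\theta|\le1/8$, the three damping coefficients are at least $3/4$. Solving the equations in this order gives
\[
|Z|+|Z_\theta|+|Z_\nu|\le C\alpha(t),\qquad\text{where}\quad \alpha(t)=\int_{t_0}^te^{(s-t)/2}|H(s)|\dd s\le2\|H\|_\infty .
\]
For small $\delta$, the bound $|Z_\theta|\le1/8$ therefore persists, and $Z$ exists on all of $J$.

The map $\theta\mapsto x=\theta+Z$ is a diffeomorphism of $\T$. Its inverse $\Theta(t,x,\nu)$ satisfies $|\Theta-x|+|\Theta_x-1|+|\Theta_\nu|\le C\alpha$. Along the characteristics, $\dot x=\nu+G+bU$, evaluated at $\theta=\Theta$. This is the field $X$, with
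\[
R=\nu\big(U(\Theta)-U(x)\big)+G(\Theta)-G(x)+\big(G(\Theta)+x-\Theta\big)U(\Theta).
\]
So \eqref{mu} holds with $\mu=C(|H|^2+\alpha^2)$, because $\|\alpha\|_{L^2(J)}\le2\cE$. Since $X_x=\nu G-U+R_x$, we also have
\begin{equation}\label{onGraph}
(U-bG)(t,\Theta,\nu)=-X_x(t,x,\nu)+O(\mu).
\end{equation}

Now take any solution of \eqref{sys} and set $\Delta=\zeta-Z(t,\theta,\nu)$. Then $\dot\theta=b+\Delta$ and $\dot\Delta=-(1-U+Z_\theta)\Delta$. Hence $|\Delta(t)|\le|\zeta(t_0)|e^{-3(t-t_0)/4}$. Let $\tilde\theta$ be the characteristic with $\tilde\theta(t_1)=\theta(t_1)$. As $|b_\theta|\le1/4$,
\[
|\theta(t)-\tilde\theta(t)|\le\int_t^{t_1}e^{(s-t)/4}|\Delta(s)|\dd s\le2|\zeta(t_0)|e^{-3(t-t_0)/4}.
\]
The integral of $U-\dot\theta G$ along $\theta$ thus differs by at most $C|\zeta(t_0)|$ from the integral of $U-bG$ along $\tilde\theta$. We conclude with \eqref{onGraph}, the last identity in \eqref{sys}, and $|\zeta(t_0)|\le|\eta(t_0)|+\delta$.
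\end{proof}

Write $\av{\cdot}$ for the mean over $x\in\T$. Let $\rho(t,x,\nu)>0$ solve the backward problem
\[
\partial_t\rho+\partial_x(X\rho)=0,\qquad\rho|_{t=t_1}=1 .
\]
We have $\av\rho=1$ and $\frac{\mathrm d}{\mathrm dt}\av{\rho\log\rho}=-\av{X_x\rho}$, so that
\begin{equation}\label{S}
S(\nu):=\av{\rho\log\rho}\big|_{t=t_0}=\int_J\av{X_x\rho}\dd t\ \ge0 .
\end{equation}
This entropy controls all trajectories at once.

\begin{lemma}\label{lem:two}
Every solution of \eqref{pend} with $|\nu|\le1$ satisfies
\[
\int_JV\dd t\le S(\nu)+C\cE^2+C\big(1+|\eta(t_0)|\big).
\]
\end{lemma}

\begin{proof}
If $Y$ is a real trigonometric polynomial of degree one, then
\[
\cot\Big(\frac{x-x'}2\Big)\big(Y(x)-Y(x')\big)=Y'(x)+Y'(x').
\]
Moreover, $|\cot(\frac{x-x'}2)|\,|R(x)-R(x')|\le2\mu$. Two distinct solutions $x,x'$ of $\dot x=X$ therefore satisfy
\[
2\,\frac{\mathrm d}{\mathrm dt}\log\Big|\sin\frac{x-x'}2\Big|=X_x(x)+X_x(x')+O(\mu),
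\]
and so
\[
-\int_JX_x(x)\dd t\le\int_JX_x(x')\dd t-2\log\Big|\sin\frac{x(t_1)-x'(t_1)}2\Big|+C\cE^2 .
\]
Average over $x'(t_1)$ uniformly distributed on $\T$. By \eqref{S}, the right-hand side becomes $S(\nu)+2\log2+C\cE^2$. Now apply Lemma \ref{lem:red}.
\end{proof}

It remains to integrate $S$ in $\nu$. Let $u=\rho-1$. For real $\psi\in H^1_0(-1,1)$, extended by zero, set
\[
u_\psi(t,x)=\int\psi(\nu)u(t,x,\nu)\dd\nu,\qquad\|u_\psi\|^2=\int_J\av{u_\psi^2}\dd t,\qquad
N=\sup_{\|\psi\|_{H^1}\le1}\|u_\psi\| ,
\]
and define $\rho_\psi$ in the same way. The number $N$ is finite because $\rho$ is bounded. We use the Hilbert transform $\cH\psi(\nu)={\rm p.v.}\int\psi(\nu')(\nu-\nu')^{-1}\dd\nu'$, whose norm is $\pi$ on $L^2(\R)$ and on $H^1(\R)$. We also use the Lebedev-Milin inequality \cite[Chapter 5]{Du}: for smooth real $\varphi$ on $\T$,
\[
\log\av{e^\varphi}\le\av\varphi+\sum_{k\ge1}k|\hat\varphi_k|^2 .
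\]
Combining it with $\av{\rho\log\rho}\ge\av{\varphi\rho}-\log\av{e^\varphi}$, for $\hat\varphi_k=\hat\rho_k/|k|$ and $\hat\varphi_0=0$, gives
\begin{equation}\label{LM}
\sum_{k\ge1}\frac{|\hat\rho_k|^2}{k}\le\av{\rho\log\rho}.
\end{equation}

\begin{lemma}\label{lem:bony}
If $\delta$ is small enough, then $N\le C\cE$ and $\int_{-1/2}^{1/2}S(\nu)\dd\nu\le C\cE^2$.
\end{lemma}

\begin{proof}
Let $j(t,\nu)=\av{(X-\nu)\rho}$. Since $\av U=\av G=0$, formulas \eqref{S} and \eqref{mu} give, for $\chi\in H^1_0(-1,1)$,
\begin{align}
\int\chi S\dd\nu&=\int_J\big(\av{Gu_{\nu\chi}}-\av{Uu_\chi}\big)\dd t+O\big(\|\chi\|_{L^1}\cE^2\big),\label{chiS}\\
\int_J\!\int\chi j\dd\nu\dd t&=\int_J\big(\av{Uu_{\nu\chi}}+\av{Gu_\chi}\big)\dd t+O\big(\|\chi\|_{L^1}\cE^2\big).\label{chij}
\end{align}
Both quantities are bounded by $C\|\chi\|_{H^1}(\cE N+\cE^2)$.

Let $P$ be the primitive of $u$ in $x$ with mean zero, and let a prime denote evaluation at $\nu'$. We introduce
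\[
Q(t)=\iint\frac{\psi(\nu)\psi(\nu')}{\nu-\nu'}\,\av{Pu'}\dd\nu\dd\nu' .
\]
The function $\av{Pu'}$ is smooth and antisymmetric in $(\nu,\nu')$, so the integrand is not singular. From $\partial_tP=\av{X\rho}-X\rho$ we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\av{Pu'}&=-\av{(X-X')\rho\rho'}+\av{X\rho}-\av{X'\rho'}\\
&=-(\nu-\nu')\big(\av{uu'}+\av{U\rho\rho'}\big)-\av{(R-R')\rho\rho'}+j-j' .
\end{align*}
Therefore
\[
\dot Q=-\av{u_\psi^2}-\av{U\rho_\psi^2}-\iint\psi\psi'\,\Big\langle\frac{R-R'}{\nu-\nu'}\,\rho\rho'\Big\rangle\dd\nu\dd\nu'+2\int j\,\psi\,\cH\psi\dd\nu .
\]
Since $\rho_\psi=u_\psi+\int\psi$ and $\av U=0$,
\[
|\av{U\rho_\psi^2}|\le|H|\av{u_\psi^2}+2\|\psi\|_{L^1}|H|\av{u_\psi^2}^{1/2}.
\]
Since $\rho>0$, the double integral is at most $\mu\av{\rho_{|\psi|}^2}=\mu\big(\av{u_{|\psi|}^2}+\|\psi\|_{L^1}^2\big)$ in absolute value. Finally $Q(t_1)=0$, and at $t=t_0$ inequality \eqref{LM} gives
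\[
|Q|=\Big|\sum_{k\ne0}\frac1{ik}\int\psi\hat u_k\,\cH\big(\psi\overline{\hat u_k}\big)\dd\nu\Big|
\le\pi\int\psi^2\sum_{k\ne0}\frac{|\hat u_k|^2}{|k|}\dd\nu\le2\pi\int\psi^2S\dd\nu .
\]
Integrating over $J$, we arrive at
\begin{equation}\label{bony}
\begin{aligned}
\|u_\psi\|^2\le{}&2\pi\int\psi^2S\dd\nu+2\int_J\!\int j\,\psi\,\cH\psi\dd\nu\dd t\\
&+C\|H\|_\infty\|\psi\|_{H^1}^2N^2+C\|\psi\|_{L^1}\|\psi\|_{H^1}\,(\cE N+\cE^2).
\end{aligned}
\end{equation}
As $H^1(\R)$ is an algebra, $\psi^2$ and $\psi\cH\psi$ belong to $H^1_0(-1,1)$, with norms at most $C\|\psi\|_{H^1}^2$. We bound the first two terms by \eqref{chiS} and \eqref{chij}, and take the supremum over $\|\psi\|_{H^1}\le1$. This yields
\[
N^2\le C\delta N^2+C(\cE N+\cE^2),
\]
so $N\le C\cE$ for small $\delta$. The bound on $S$ follows from \eqref{chiS}, with $\chi\ge0$ equal to $1$ on $[-\frac12,\frac12]$.
\end{proof}

From now on $\delta$ is fixed.

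\subsection{Strong fields and proof of Proposition \ref{prop:path}}

We need two tools. The first is the Carleson-Hunt theorem on the line \cite{Ca,Hu}, see \cite[Chapter 6]{Gr}: for $\varphi\in L^2(\R)$,
\begin{equation}\label{CH}
\int_\R\sup_{s<t}\Big|\int_s^t\varphi(\tau)e^{-i\nu\tau}\dd\tau\Big|^2\dd\nu\le C\|\varphi\|_{L^2}^2 .
\end{equation}
The second bounds the area of a set that also appears in Biane's work on free convolution \cite{Bi}.

\begin{lemma}\label{lem:area}
Let $D\ge0$ be integrable, with compactly supported Fourier transform. Then the set
\[
\Omega=\Big\{(x,y):\ y>0,\ \int\frac{D(\xi)\dd\xi}{(x-\xi)^2+y^2}>1\Big\}
\]
has area at most $2\pi\|D\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $v$ be the Poisson extension of $\pi D$, so that $\Omega=\{v>y\}$. The function $v$ is smooth up to the boundary, tends to zero at infinity and has finite Dirichlet energy. For $\eps>0$, the function $v_\eps=(v-y-\eps)_+$ is Lipschitz and has bounded support. On $\Omega_\eps=\{v_\eps>0\}$ we have $|\nabla v|^2=|\nabla v_\eps|^2+2\partial_yv_\eps+1$. Hence
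\[
|\Omega_\eps|\le\int|\nabla v|^2-\int|\nabla v_\eps|^2+2\int v_\eps(x,0)\dd x .
\]
The last term is at most $2\pi\|D\|_{L^1}$. By the Dirichlet principle, $\int|\nabla v_\eps|^2\ge\|(\pi D-\eps)_+\|_{\dot H^{1/2}}^2$. As $\eps\to0$, the lower limit of this quantity is at least $\|\pi D\|_{\dot H^{1/2}}^2=\int|\nabla v|^2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Extending $h$ by zero, we may assume that $T$ is an integer. For $0\le k<T$, let $I_k=[k,k+1]$, $h_k=h\mathbf 1_{I_k}$, and
\[
c_k(\nu)=\sup_{s<t}\Big|\int_s^th_k(\tau)e^{-i\nu\tau}\dd\tau\Big|,\qquad
\cJ_k(x,y)=\frac1{2\pi}\int\frac{|\hat h_k(\xi)|^2\dd\xi}{(x-\xi)^2+y^2},
\]
where $\hat h_k(\xi)=\int h_k(t)e^{-i\xi t}\dd t$. Put $\delta_0=1/25$. For $n\in\Z$, let $y_{k,n}$ be the smallest $y\ge1$ such that $\cJ_k(n,y)\le\delta_0^2$, and set
\[
w_{k,n}=c_k(n)+y_{k,n}\,\cJ_k(n,y_{k,n})^{1/2}.
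\]
We measure these numbers with $\Lambda(w)=w^2/(1+w)$. This function is convex and increasing, and it satisfies $\Lambda(2w)\le4\Lambda(w)$ and $\frac12\min(w,w^2)\le\Lambda(w)\le\min(w,w^2)$.

\smallskip
\emph{Step 1. We claim that}
\begin{equation}\label{sumw}
\sum_{n\in\Z}\Lambda(w_{k,n})\le C\|h_k\|_{L^2}^2 .
\end{equation}
An integration by parts gives $c_k(n)\le\frac32c_k(\nu)$ for $|\nu-n|\le\frac12$. So $\sum_nc_k(n)^2\le C\|h_k\|_{L^2}^2$ by \eqref{CH}. The indices with $y_{k,n}=1$ are handled by $\sum_n\cJ_k(n,1)\le C\|h_k\|_{L^2}^2$.

If $y_{k,n}>1$, the second term of $w_{k,n}$ equals $\delta_0y_{k,n}$. In this case, for $|x-n|<\frac12$ and $0<y<y_{k,n}$,
\[
(x-\xi)^2+y^2<2\big((n-\xi)^2+y_{k,n}^2\big),\qquad\text{so that}\qquad\cJ_k(x,y)>\delta_0^2/2 .
\]
These rectangles are disjoint and have area $y_{k,n}$. By Lemma \ref{lem:area}, the sum of such $y_{k,n}$ is at most $C\|h_k\|_{L^2}^2$. This proves \eqref{sumw}.

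\smallskip
\emph{Step 2. A bound on each cell.} Fix $n$ and consider a solution with $|\nu-n|\le\frac12$. By the second symmetry we may assume $n=0$, and we drop this index. Let
\[
A_k=\sup_{t\in I_k}\Big|\int_k^the^{-i\theta}\dd s\Big|,\qquad \bar\eta_k=\sup_{I_k}|\eta|,\qquad H_k(t)=\int_k^te^{-y_k(t-s)}h_k(s)\dd s .
\]
The number $H_k(t)$ is an average of the integrals $\int_s^th_k$ over $s\le t$, so $|H_k|\le c_k(0)$. By Plancherel's theorem, $\|H_k\|_{L^1(I_k)}\le\cJ_k(0,y_k)^{1/2}$. On $I_k$,
\[
he^{-i\theta}=\frac{\mathrm d}{\mathrm dt}\big(H_ke^{-i\theta}\big)+(y_k+i\dot\theta)H_ke^{-i\theta},
\]
and therefore $A_k\le2w_k+\delta_0\bar\eta_k$. On the other hand, $\dot\eta=-\eta+F$ gives
\[
|\eta(t)|\le e^{k-t}|\eta(k)|+2A_k\qquad\text{on }I_k .
\]
Combining the two inequalities, we find
\[
A_k\le3w_k+\tfrac1{20}|\eta(k)|,\qquad|\eta(k+1)|\le\tfrac12|\eta(k)|+6w_k .
\]
With $E_k=\sum_{j\le k}2^{j-k}w_j$ and $E_{-1}=0$, it follows that
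\begin{equation}\label{cell}
|\eta(k)|\le2^{-k}|\eta(0)|+6E_{k-1},\qquad A_k\le2^{-k}|\eta(0)|+CE_k,\qquad\sup_{I_k}|H|\le2E_k .
\end{equation}
The last bound comes from $|H|\le c_k(0)+\sum_{j<k}e^{j+1-k}c_j(0)$ on $I_k$.

\smallskip
\emph{Step 3. Summation.} Call $k$ \emph{strong} if $E_k>\delta/2$, and \emph{weak} otherwise. This does not depend on the solution or on $\nu\in[-\frac12,\frac12]$. On a strong cell we use $\int_{I_k}V\le A_k$. The weak cells form maximal intervals $J$, on which $|H|\le\delta$, so that Section \ref{sec:weak} applies. Denote the corresponding quantities by $S_J$ and $\cE_J$.

If $J$ starts at $k_0>0$, then $k_0-1$ is strong, and \eqref{cell} gives
\[
1+|\eta(k_0)|\le CE_{k_0-1}+2^{-k_0}|\eta(0)| .
\]
Hence, by Lemma \ref{lem:two},
\[
\int_0^TV\dd t\le C_0\big(1+|\eta(0)|\big)+C\sum_{k\ \rm strong}E_k+\sum_J\big(S_J(\nu)+C\cE_J^2\big),
\]
provided that $C_0$ is large enough. By \eqref{cell}, $\sum_J\cE_J^2\le4\sum_{k\ \rm weak}E_k^2$. Lemma \ref{lem:bony} and the convexity of $\Lambda$ now give
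\[
\int_{n-1/2}^{n+1/2}W_h(\nu)\dd\nu\le C\sum_k\Lambda(E_k)\le C\sum_k\Lambda(w_{k,n}).
\]
We sum over $n$ and apply \eqref{sumw}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:noise}}

We may assume $m=1$ and $\nu=0$. It suffices to bound $\int_0^T|h|\,|\E e^{i\theta_t}|\dd t$. We denote by $C_1$ any constant depending only on $\sigma$ and $\kappa$.

Suppose first that $\sigma\le3600$. Then $\|e^{-\Sigma}\|_{L^1(\R^+)}\le C/\sigma\le C/\ell$ by \eqref{Sigma}. Lemma \ref{lem:duh} gives
\[
|\E e^{i\theta_t}|\le e^{-\Sigma(t)}+\int_0^te^{-\Sigma(t-s)}|h(s)|\dd s,
\]
and Young's inequality concludes the proof in this case.

Suppose now that $\sigma>3600$, so that $\ell$ is comparable to $\sigma^{3/4}$. Times $t\le1$ contribute at most $\kappa$. Let $p(t)$ be the density of $(\theta_t,\eta_t/\sqrt\sigma)$, and $\hat p(t,k,\xi)=\E e^{i(k\theta_t+\xi\eta_t/\sqrt\sigma)}$. The law of the path on $[0,1]$ has a Girsanov density with respect to the law for $h=0$, with second moment at most $e^{\kappa^2/2\sigma}$. For $h=0$, the density at time $1$ is bounded, uniformly in the initial point. Hence $\|p(1)\|_{L^2}\le C_1$. Moreover,
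\[
\partial_t\hat p=(k\sqrt\sigma-\xi)\,\partial_\xi\hat p-\xi^2\hat p+\frac{i\xi}{\sqrt\sigma}\,\widehat{Fp}.
\]
We use a ghost weight in the sense of Alinhac \cite{Al}. Let
\[
\Phi(0,\xi)=1,\qquad\Phi(k,\xi)=1+\frac{9\arctan\xi}{k\sqrt\sigma}\quad(k\ne0),\qquad Y(t)=\sum_k\int\Phi\,|\hat p|^2\dd\xi .
\]
Then $|\Phi-1|\le15/\sqrt\sigma\le\frac14$ and $|\xi\partial_\xi\Phi|\le\frac14$. For the constant weight $1$, the force does not contribute to $\dot Y$, since $F$ does not depend on $\eta$. With norms in $L^2(\Z\times\R)$, its contribution to $\dot Y$ is thus at most
\[
\frac{30}\sigma|h|\,\|\hat p\|\,\|\xi\hat p\|\le\frac12\|\xi\hat p\|^2+\frac{450}{\sigma^2}|h|^2\|\hat p\|^2 .
\]
The other terms, together with $\frac12\|\xi\hat p\|^2$, equal $\sum_k\int\Psi|\hat p|^2\dd\xi$, where
\[
\Psi=-(k\sqrt\sigma-\xi)\partial_\xi\Phi+\Phi-2\xi^2\Phi+\tfrac12\xi^2 .
\]
For $k\ne0$, we have $\Psi\le-\frac9{1+\xi^2}-\xi^2+\frac32\le-2$. For $k=0$, we have $\Psi\le-2+3\cdot\mathbf 1_{\xi^2\le2}$. Since $|\hat p|\le1$, we conclude that $Y\le\bar Y$ for $t\ge1$, where
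\[
\frac{\mathrm d\bar Y}{\mathrm dt}=\Big(-1+\frac{600}{\sigma^2}|h|^2\Big)\bar Y+9,\qquad\bar Y(1)=Y(1)\le C_1 .
\]
The computation is justified when $p(1)$ is a Schwartz function, and the bound $Y\le\bar Y$ extends to the general case by approximation in $L^2$.

Let $\mathcal B=\{t\in[1,T]:\bar Y(t)>18\}$. On this set, the derivative of $\log\bar Y$ is at most $-\frac12+600|h|^2/\sigma^2$. Integrating the derivative of $\log_+(\bar Y/18)$ gives $|\mathcal B|\le C\sigma^{-2}\|h\|_{L^2}^2+C_1$. Hence
\[
\int_{\mathcal B}|h|\,|\E e^{i\theta_t}|\dd t\le\frac1{2\sigma}\|h\|_{L^2}^2+\frac\sigma2|\mathcal B|\le\frac C\sigma\|h\|_{L^2}^2+C_1 .
\]

For $t\in[1,T]\setminus\mathcal B$ and $1\le s\le t$, we have $Y(s)\le\bar Y(s)\le18e^{\tau}$, where $\tau=t-s$. We apply Lemma \ref{lem:duh} with $s_0=1$. Its first term contributes at most $C_1$. The second is controlled by the following integrals over such pairs $(s,t)$, with $k\in\{0,2\}$:
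\begin{align*}
&\iint|h(t)||h(s)|\,a(\tau)e^{-\Sigma(\tau)}\,|\hat p(s,k,\sqrt\sigma a(\tau))|\dd s\dd t\\
&\quad\le C\Big(\iint|h(t)|^2a^2e^{2\tau-2\Sigma}\dd s\dd t\Big)^{1/2}
\Big(\iint|h(s)|^2\,\frac{|\hat p(s,k,\sqrt\sigma a(\tau))|^2}{Y(s)}\,e^{-\tau}\dd s\dd t\Big)^{1/2}.
\end{align*}
By \eqref{Sigma}, $2\tau\le3+\Sigma$. Since $\Sigma'=\sigma a^2$, the first double integral on the right is at most $e^3\sigma^{-1}\|h\|_{L^2}^2$. In the second, the change of variable $\xi=\sqrt\sigma a(\tau)$ gives the bound $\frac43\sigma^{-1/2}\|h\|_{L^2}^2$. The product is at most $C\sigma^{-3/4}\|h\|_{L^2}^2$, as required. \qed

\subsection{Proof of Theorem \ref{th:1}}

\emph{Proof of \rm(i).} Let $h=\kappa r$ and
\[
\Xi(t)=\sqrt{2\sigma}\int_0^ta(t-s)\dd B_s .
\]
Then $\theta_t-\Xi(t)$ solves \eqref{pend} with the field $he^{-i\Xi}$, the same initial data and the same $V$. As $\Xi$ is independent of $(\theta_0,\omega_0,\nu)$,
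\begin{equation}\label{condE}
\E\Big[\int_0^TV\dd t\ \Big|\ \nu\Big]\le\E\,W_{he^{-i\Xi}}(\nu)+C_0\big(1+m\,\E[\,|\eta_0|\mid\nu\,]\big),
\end{equation}
where the first expectation on the right is over $\Xi$ only.

Choose $g=g_1+g_2$ with $\kappa(\|g_1\|_{L^\infty}+g_2(\R)/\ell)\le2c_0$. If $\kappa\|g\|_{L^\infty}\le c_0$, and in particular if $\sigma=0$, take $g_2=0$. We integrate \eqref{condE} against $g_1$ and use Proposition \ref{prop:path}. We integrate the bound of Proposition \ref{prop:noise} against $g_2$. By \eqref{self},
\[
\kappa\int_0^T|r|^2\dd t\le Cc_0\,\kappa\int_0^T|r|^2\dd t+C_0(1+mM_1)+C_1g_2(\R).
\]
For small $c_0$, this gives the stated bounds on $\|r\|_{L^2}$. Since
\[
|\eta_t-\dot\Xi(t)|\le|\eta_0|+\kappa,
\]
the frequencies $\omega_t$ are tight uniformly in time, and $r$ is uniformly continuous. Therefore $r(t)\to0$. The same inequality gives $\sup_t\E|\eta_t|\le C(m,\sigma,\kappa,M_1)$.

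\smallskip
To obtain the rate, let $\sigma>0$ and define the even functions
\[
\cC(\tau)=e^{-\sigma(|\tau|-ma(|\tau|))},\qquad\phi_\beta(\tau)=a(|\tau|)\,\cC(\tau)\,e^{\beta|\tau|}.
\]
Note that $\cC(\tau)\le e^{1-\lambda|\tau|}$. For $0\le\beta\le\lambda/2$, put
\[
q_\beta=\frac\kappa4\,\sup_{\xi\in\R}\int\hat\phi_\beta(\xi-\nu)\,g(\mathrm d\nu).
\]

\begin{lemma}\label{lem:rate}
Suppose that $M_1<\infty$, that $r\in L^2(\R^+)$, and that $q_\beta<1$ for some $\beta\in(0,\lambda/2]$. Then the estimates in {\rm(ii)} and {\rm(iii)} hold with the rate $2\beta/3$. Their constants depend in addition on $\beta$ and on upper bounds for $\|r\|_{L^2}$ and $(1-q_\beta)^{-1}$.
\end{lemma}

\begin{proof}
Let $d(t)=\|f(t)-f_\infty\|_{TV}\le2$. By Girsanov's theorem and Pinsker's inequality,
\[
\|f(t)-\cS_{t-s}f(s)\|_{TV}\le C\|h\|_{L^2(s,t)}.
\]
With Lemma \ref{lem:free}, this gives
\begin{equation}\label{d}
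d(t)\le C\|h\|_{L^2(s,t)}+Ce^{-\lambda(t-s)},\qquad0\le s\le t .
\end{equation}
Take $s=t-L$ with $L$ large, and note that $\int_L^\infty\|h\|_{L^2(t-L,t)}^2\dd t\le L\|h\|_{L^2}^2$. It follows that for each $\eps>0$, the set $\mathcal A=\{t:d(t)>\eps\}$ has measure at most a constant $C_\eps$.

In Lemma \ref{lem:duh} with $s_0=0$, we split $f(s)=f_\infty+(f(s)-f_\infty)$. Under $f_\infty$, the terms containing $\theta$ have mean zero and $\eta$ is Gaussian with variance $\sigma/m$. Since $e^{-\Sigma-m\sigma a^2/2}=\cC$, the function $z(t)=e^{\beta t}r(t)$ satisfies
\[
z(t)=\frac\kappa2\int_0^t\phi_\beta(t-s)\Big(\int e^{i\nu(t-s)}g(\mathrm d\nu)\Big)z(s)\dd s+\mathcal R(t).
\]
By \eqref{Sigma}, the remainder obeys
\[
|\mathcal R(t)|\le Cd(0)e^{-\lambda t/2}+C\int_0^te^{-\lambda(t-s)/2}d(s)|z(s)|\dd s .
\]
The real part of the symbol of the convolution operator is at most $q_\beta$. Multiply by $\bar z$, integrate over $(0,T)$ and take real parts. By Plancherel's theorem,
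\[
(1-q_\beta)\|z\|_{L^2(0,T)}\le Cd(0)+C\|dz\|_{L^2(0,T)} .
\]
For small $\eps$, we deduce
\[
\|z\|_{L^2(0,T)}\le Cd(0)+C\|\mathbf 1_{\mathcal A}z\|_{L^2(0,T)} .
\]
The equation also gives $|z(T)|\le Cd(0)+C\|z\|_{L^2(0,T)}$. Thus $I(T)=\|\mathbf 1_{\mathcal A}z\|_{L^2(0,T)}^2$ satisfies $I'\le C\mathbf 1_{\mathcal A}\,(d(0)^2+I)$. As $|\mathcal A|\le C$, Gronwall's lemma yields $\|z\|_{L^2(\R^+)}\le Cd(0)$. Hence
\begin{equation}\label{hdecay}
\|h\|_{L^2(s,\infty)}\le Cd(0)\,e^{-\beta s}.
\end{equation}
Taking $s=2t/3$ in \eqref{d} proves the estimate in total variation.

Suppose now that $f_{\rm in}\in L^2_\gamma$, and write $\|\cdot\|$ for the norm of this space. We have $d(0)\le\sqrt{2\pi}\,\|f_{\rm in}-f_\infty\|$. Both $D=f-f_\infty$ and $D=f(t)-\cS_{t-s}f(s)$ solve the uncoupled equation with the source $-m^{-1}\partial_\omega(Ff)$. Consequently
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|D\|^2&=\int\Big(-\frac\sigma{m^2}\cM\Big|\partial_\omega\frac D\cM\Big|^2+\frac{Ff}m\,\partial_\omega\frac D\cM\Big)\bar\gamma\dd\theta\dd\omega\dd\nu\\
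&\le\frac{|h|^2}{2\sigma}\big(\|f-f_\infty\|^2+\|f_\infty\|^2\big).
\end{align*}
With \eqref{hdecay} and $d(0)\le2$, the first choice of $D$ gives $\|f(t)-f_\infty\|\le C\|f_{\rm in}-f_\infty\|$. The second then gives
\[
\|f(t)-\cS_{t-s}f(s)\|\le Ce^{-\beta s}\|f_{\rm in}-f_\infty\| .
\]
We conclude with Lemma \ref{lem:free} and $s=2t/3$.
\end{proof}

\emph{Proof of \rm(ii) and (iii).} We check that $q_\beta\le\frac12$ for $\beta=\lambda/2$. We have
\[
q_\beta\le\frac\kappa4\big(\|g_1\|_{L^\infty}\|\hat\phi_\beta\|_{L^1}+g_2(\R)\|\phi_\beta\|_{L^1}\big).
\]
For $\tau>0$, $a\,\cC=-\cC'/\sigma$. An integration by parts gives $\|\phi_\beta\|_{L^1}\le2(1+e)/\sigma\le C/\ell$.

The norm $\|\hat\phi_\beta\|_{L^1}$ is invariant under dilations, so we may estimate it for $m=1$. If $\sigma\le1$, then $\phi_\beta=a\,e^{\sigma a}e^{-\sigma|\tau|/2}$ with $a=1-e^{-|\tau|}$. In the algebra of Fourier transforms of finite measures, each function $e^{-c|\tau|}$ has norm one, so $\phi_\beta$ has norm at most $2e^2$. If $\sigma\ge1$, let $s=\sigma(\tau-a)\ge\tau-1$ for $\tau>0$. Since $a^2\le2(\tau-a)$,
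\[
|\phi_\beta|+|\phi_\beta'|\le C(1+s)e^{-s+\tau/2}\le Ce^{-\tau/4},
\]
so $\phi_\beta$ is bounded in $H^1(\R)$. In both cases $\|\hat\phi_\beta\|_{L^1}\le C$.

Hence $q_\beta\le Cc_0\le\frac12$ for small $c_0$, and Lemma \ref{lem:rate} completes the proof. \qed

\section{Sharp threshold when $m\ll1$}\label{sec:3}

\subsection{Outline of the proof of Theorem \ref{th:2}}

When $m\kappa$ is small, the whole time interval is weak, and most of the mass of $g$ lies in a small part of one frequency cell. We return to \eqref{bony} with two weights, a Poisson kernel and its conjugate. Their Hilbert transform terms cancel, and this identifies the constant in Proposition \ref{prop:path}.

\subsection{Basic estimate}

\begin{proposition}\label{prop:sharp}
There are universal constants $\eps_0$ and $C$ such that, if $0<\eps\le\eps_0$ and $m|h|\le\eps^2$, then
\[
\int_{m|\nu|\le\eps^2}W_h(\nu)\dd\nu\le\Big(\frac\pi2+C\eps^{1/8}\Big)\|h\|_{L^2(0,T)}^2+\frac Cm .
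\]
\end{proposition}

\begin{proof}
We may assume $m=1$. Then $|H|\le\eps^2\le\delta$, and Section \ref{sec:weak} applies with $J=[0,T]$. In particular,
\[
N\le C\cE,\qquad \cE\le\|h\|_{L^2},\qquad W_h\le S+C\cE^2\quad\text{on }[-1,1].
\]
Let
\[
p_1(\nu)=\frac{\eps^2}{\eps^2+\nu^2},\qquad p_2(\nu)=\frac{\eps\nu}{\eps^2+\nu^2}.
\]
These functions satisfy $p_1^2+p_2^2=p_1$, $\nu p_1=\eps p_2$, $\cH p_1=\pi p_2$ and $\cH p_2=-\pi p_1$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\psi_i=\chi p_i$. Then
\[
\|\psi_i\|_{H^1}\le C\eps^{-1/2},\qquad\|\psi_i\|_{L^1}\le C\eps|\log\eps|,\qquad\|\psi_i-p_i\|_{H^1(\R)}\le C\eps .
\]
Since $p_1\cH p_1+p_2\cH p_2=0$, it follows that
\[
\|\psi_1\cH\psi_1+\psi_2\cH\psi_2\|_{H^1}\le C\eps^{1/2}.
\]
Define
\[
I=\int\psi_1S\dd\nu,\qquad z_i(t)=\av{e^{ix}u_{\psi_i}},\qquad n_i=\|z_i\|_{L^2(J)} .
\]
Formula \eqref{chiS} and the identity $\nu\psi_1=\eps\psi_2$ give
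\begin{equation}\label{s1}
I=-\Re\int_JH\bar z_1\dd t+O(\eps^{1/4}\cE^2).
\end{equation}
Next we add the inequalities \eqref{bony} for $\psi_1$ and $\psi_2$. We use \eqref{chij} for the sum of the Hilbert transform terms, together with $\psi_1^2+\psi_2^2\le\psi_1$ and $2n_i^2\le\|u_{\psi_i}\|^2$. This gives
\begin{equation}\label{s2}
n_1^2+n_2^2\le\pi I+C\eps^{1/4}\cE^2 .
\end{equation}
In particular, $n_1,n_2\le C\cE$.

We now show that $n_1$ and $n_2$ are almost equal. The continuity equation gives $\dot z_1=i\int\psi_1\av{Xe^{ix}\rho}\dd\nu$, and we examine the four terms of $X$.
\begin{itemize}
\item The term $\nu$ contributes $i\eps z_2$.
\item The term $G$ contributes $\frac12H\int\psi_1+i\av{Ge^{ix}u_{\psi_1}}$. Here $\int\psi_1=\pi\eps+O(\eps^2)$, and the second part has norm at most $C\eps^{3/2}\cE$ in $L^2(J)$.
\item The term $\nu U$ contributes at most $C\eps^2|\log\eps|\,|H|$.
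\item The term $R$ contributes at most $\pi\eps\mu$, and $\|\mu\|_{L^2(J)}\le C\eps^2\cE$ by \eqref{mu}.
\end{itemize}
Therefore
\[
\Big\|\frac{\dot z_1}\eps-iz_2-\frac\pi2H\Big\|_{L^2(J)}\le C\eps^{1/2}\cE .
\]
We multiply by $\bar z_1$, integrate and take real parts. Since $z_1(T)=0$ and $|z_1(0)|\le\pi\eps$, \eqref{s1} yields
\[
\frac\pi2I\le n_1n_2+C\eps^{1/4}\cE^2+C\eps .
\]
Comparing with \eqref{s2}, we get $(n_1-n_2)^2\le C\eps^{1/4}\cE^2+C\eps$. Using \eqref{s2} again,
\[
n_1^2\le\frac\pi2I+C\eps^{1/8}(\cE^2+1).
\]
Finally, by \eqref{s1},
\[
I\le\frac\pi4\cE^2+\frac{n_1^2}\pi+C\eps^{1/4}\cE^2\le\frac\pi4\cE^2+\frac I2+C\eps^{1/8}(\cE^2+1).
\]
Thus $I\le\frac\pi2\cE^2+C\eps^{1/8}(\cE^2+1)$. The result follows because $\psi_1\ge(1+\eps^2)^{-1}$ for $|\nu|\le\eps^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}}

Assume that $m\kappa\le\eps^2$. We integrate \eqref{condE} against $g$, using Proposition \ref{prop:sharp} for $m|\nu|\le\eps^2$ and Proposition \ref{prop:path} elsewhere. By \eqref{self},
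\[
\kappa\int_0^T|r|^2\dd t\le\vartheta\,\kappa\int_0^T|r|^2\dd t+\frac Cm\|g\|_{L^\infty}+C_0(1+mM_1),
\]
where
\[
\vartheta=\Big(\frac\pi2+C\eps^{1/8}\Big)\kappa\|g\|_{L^\infty}+C\kappa\sup_{m|\nu|>\eps^2}g(\nu).
\]
We choose first $\eps$ and then $m_0$ so small that $\vartheta<1$ and $m\kappa\le\eps^2$ for all $m\le m_0$. Neither choice involves $\sigma$. This bounds $r$ in $L^2(\R^+)$, and $r(t)\to0$ follows as before.

Let $\sigma>0$. The function $\cC$ is the autocorrelation of $e^{i\theta_t}$ for the stationary uncoupled oscillator with $\nu=0$, so it is positive definite. So is $\cC(\tau)e^{-|\tau|/m}$. Since $\phi_0=\cC-\cC e^{-|\tau|/m}$, we have $\hat\phi_0\le\hat\cC$, where $\hat\cC\ge0$ and $\int\hat\cC=2\pi$. Hence
\[
q_0\le\frac\pi2\,\kappa\|g\|_{L^\infty}<1 .
\]
As $\phi_\beta\to\phi_0$ in $L^1$, we have $q_\beta<1$ for some $\beta>0$, and Lemma \ref{lem:rate} applies. \qed

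\section{Conclusion}\label{sec:4}

We have shown that the spread of the natural frequencies alone makes incoherence globally attracting for the inertial Kuramoto-Sakaguchi equation. The threshold is of the optimal order $1/\|g\|_{L^\infty}$, uniformly in the mass and the noise, and its constant is the sharp one in the limit of small mass.

Three questions are not settled here. The first is whether $\kappa\|g\|_{L^\infty}<2/\pi$ suffices for every mass. This would follow from Proposition \ref{prop:path} with the constant $\pi/2$. The second is whether the factor $(1+m\sigma)^{-1/4}$ in $\ell$ can be removed. The example $g=\delta_0$, which has synchronized Gibbs states for $\kappa>2\sigma$, only shows that $\ell$ is of the right order when $m\sigma$ is bounded. The third concerns $\sigma=0$, where we prove the decay of the order parameter but not the weak convergence of $f(t)$ itself.

\end{document}
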